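\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{\textbf{The Erd\H{o}s--Hajnal Conjecture Beyond Two-Colourable Tournaments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In its directed form, the Erd\H{o}s--Hajnal conjecture predicts that forbidding any fixed tournament forces a transitive subtournament of polynomial size. Zayat and Ghazal confirmed this for asterisms and for galaxies with spiders. Nguyen, Scott and Seymour later confirmed it for all two-colourable tournaments, which include both families and every tournament with at most six vertices. We show that two ways of gluing tournaments at a vertex preserve the Erd\H{o}s--Hajnal property. This yields prime tournaments with the property whose chromatic number, minimum indegree and minimum outdegree are all arbitrarily large. We also prove the conjecture for every seven-vertex tournament other than the Paley tournament.
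\end{abstract}

\section{Introduction}

A \emph{tournament} $T$ is an orientation of a finite complete graph, and $|T|$ is its number of vertices. If $(u,v)$ is an arc we write $u\to v$, and call $v$ an \emph{outneighbour} of $u$ and $u$ an \emph{inneighbour} of $v$. For sets, $A\to B$ means that $a\to b$ for all $a\in A$ and $b\in B$. We identify a set of vertices with the subtournament it induces. A tournament with no directed cycle is \emph{transitive}, and $\tr(T)$ is the maximum size of a transitive set in $T$. The \emph{chromatic number} of $T$ is the least number of transitive sets covering $T$; if two suffice, $T$ is \emph{two-colourable}. A set $M$ is \emph{homogeneous} if every vertex $u\notin M$ satisfies $u\to M$ or $M\to u$, and $T$ is \emph{prime} if it has no homogeneous set $M$ with $1<|M|<|T|$. Finally, $T$ is \emph{$H$-free} if none of its subtournaments is isomorphic to $H$.

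The following conjecture is due to Erd\H{o}s and Hajnal \cite{EH}.

\begin{conjecture}
For each graph $H$ there is $\epsilon>0$ such that every graph $G$ with no induced copy of $H$ has a clique or a stable set with at least $|G|^{\epsilon}$ vertices.
\end{conjecture}

Alon, Pach and Solymosi \cite{APS} showed that it is equivalent to a statement about tournaments.

\begin{conjecture}\label{conj}
For each tournament $H$ there is $\epsilon>0$ such that $\tr(T)\ge |T|^{\epsilon}$ for every $H$-free tournament $T$.
\end{conjecture}

We say that $H$ \emph{satisfies EHC} if Conjecture \ref{conj} holds for $H$. This property passes to subtournaments and is unaffected by reversing all arcs.

EHC was proved for galaxies by Berger, Choromanski and Chudnovsky \cite{BCC}, for constellations by Choromanski \cite{Cho}, and for asterisms, galaxies with spiders and their mergers by Zayat and Ghazal \cite{ZG}. Each of these tournaments has an ordering whose backward arcs form a forest, and so is two-colourable. Nguyen, Scott and Seymour \cite{NSS6} subsumed these results by proving EHC for all two-colourable tournaments. They deduced this from a theorem on graphs of bounded VC-dimension, whose exponent has since been improved \cite{SWZ}. In addition, EHC is preserved by substitution \cite{APS}, and the leaf argument of \cite{NSS4} allows one to add a vertex of indegree or outdegree at most one.

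Let $\mathcal K$ be the class generated from the two-colourable tournaments by these two operations and by taking subtournaments. As far as we know, it contains every tournament for which EHC has been proved. Induction on the construction shows that
\begin{equation}\label{known}
\text{every prime member of $\mathcal K$ is two-colourable or has a vertex of in- or outdegree at most one.}
\end{equation}
Our results go beyond $\mathcal K$. They are arranged in the following way.
\begin{itemize}
\setlength\itemsep{0em}
\item Section 2 collects known results and develops the framework shared by the two main proofs.
\item Section 3 shows that two gluing operations preserve EHC (Theorem \ref{glue}).
\item Section 4 proves EHC for all seven-vertex tournaments except the Paley tournament, which we leave open (Theorem \ref{seven}).
\item Section 5 embeds every tournament satisfying EHC in a prime one that satisfies EHC and has arbitrarily large minimum in- and outdegree. This gives infinitely many prime examples outside $\mathcal K$ (Theorem \ref{prime}).
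\end{itemize}

\section{Definitions and Preliminary Lemmas}

Write $[k]=\{1,\dots,k\}$. To \emph{substitute} $H_2$ for a vertex $v$ of $H_1$ is to replace $v$ by a homogeneous copy of $H_2$, joined to the other vertices as $v$ was. The \emph{trace} of a vertex on a set $Z$ is its set of outneighbours in $Z$. A set $P$ \emph{shatters} $Y$ if every subset of $Y$ is the trace on $Y$ of a vertex of $P$.

\begin{theorem}[\cite{APS}]\label{subst}
If $H_1$ and $H_2$ satisfy EHC, so does the result of substituting $H_2$ for a vertex of $H_1$.
\end{theorem}

\begin{theorem}[\cite{NSS6}]\label{twocol}
Every two-colourable tournament satisfies EHC.
\end{theorem}

\begin{lemma}[\cite{Ste}]\label{ramsey}
If $|T|\ge 2^{k-1}$, then $\tr(T)\ge k$.
\end{lemma}

\begin{lemma}[\cite{Sau,She}]\label{sauer}
Let $m\ge2$ and $|Z|\le m$. If the vertices of $P$ have more than $m^k$ different traces on $Z$, then $P$ shatters a $k$-element subset of $Z$.
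\end{lemma}

Given an ordering of a tournament, an arc is \emph{backward} if its head precedes its tail. These arcs are the edges of the \emph{graph of backward arcs}, and reversing the ordering complements this graph. A nonempty set $F$ is \emph{$y$-sparse} if under some ordering its graph of backward arcs has maximum degree at most $y|F|$.

\begin{lemma}\label{rodl}
For every tournament $H$ and every $y>0$ there is $\delta>0$ such that every $H$-free tournament $T$ has a $y$-sparse set of size at least $\delta|T|$.
\end{lemma}

\begin{proof}
Order $H$ and let $H'$ be its ordered graph of backward arcs. By \cite{RW}, some graph $H''$ contains $H'$ as an induced ordered subgraph under every ordering. So the graph of backward arcs of $T$, under any ordering, has no induced $H''$. R\"odl's theorem \cite{Rod} gives a set $F$ of size at least $\delta|T|$ on which this graph or its complement has maximum degree at most $y|F|$.
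\end{proof}

A nonempty set $U$ is \emph{$(y,D)$-rich} if it has no $y^2$-sparse subset of size at least $y^D|U|$. Since single vertices are sparse, this forces $|U|>y^{-D}$. Richness is kept when $D$ decreases, and a subset of $U$ of size at least $y^a|U|$ is $(y,D-a)$-rich. From now on, ``small $y$'' means that $y>0$ is below a threshold depending only on the tournaments and exponents fixed beforehand. An \emph{$a$-sample} of $U$ is a sequence of $\lfloor y^{-a}\rfloor$ independent uniformly random vertices of $U$.

The next two lemmas follow the sampling argument of Buci\'c, Fox and Pham \cite{BFP}, which uses the method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{sample}
Let $a\ge1$, let $y$ be small, and let $U$ be $(y,3a)$-rich. With probability at least $9/10$, an $a$-sample $Z$ of $U$ has no repeated vertex and satisfies $\tr(Z)\le y^{-7}$.
\end{lemma}

\begin{proof}
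Order $U$, and let $G$ be its graph of backward arcs or the complement of that graph. Put $\delta=y^{3a}$ and $\ell=\lceil y^{-3}\rceil$. Given $I\subseteq U$, start with $C=U$ and repeat the following while $|C|\ge\delta|U|$. Take the first vertex $u$ of maximum degree in $G[C]$ and delete it from $C$; if $u\in I$, also record $u$ and delete its neighbours.

By richness, each recording multiplies $|C|$ by less than $1-y^2$. As $(1-y^2)^\ell<\delta$, at most $\ell$ vertices are recorded. The final set $C$ is determined by the recorded set, and if $I$ is stable then $C$ contains all unrecorded vertices of $I$. Summing over the positions of the recorded vertices, we see that $2\ell$ independent random vertices are distinct and stable in $G$ with probability at most $4^\ell\delta^\ell$.

Hence $Z$ contains a clique or stable set of size $2\ell$ with probability at most $2y^{-2a\ell}(4\delta)^\ell=2(4y^a)^\ell$. If it contains neither, the Erd\H{o}s--Szekeres theorem on monotone subsequences gives $\tr(Z)\le4\ell^2\le y^{-7}$. A repetition has probability at most $y^{-2a}/|U|\le y^a$.
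\end{proof}

Let $v$ be a vertex of a tournament $K$, and let $R$ be a copy of $K-v$. A vertex \emph{completes} $R$ if it extends $R$ to a copy of $K$, playing the role of $v$.

\begin{lemma}\label{extend}
Let $K$ satisfy EHC and let $v\in V(K)$. There is $b\ge1$ such that, for small $y$, every $(y,b)$-rich set $U$ contains a copy of $K-v$ that is completed by at least $y^b|U|$ vertices of $U$.
\end{lemma}

\begin{proof}
Choose $a\ge1$ so that, for small $y$, every $K$-free tournament on $\lfloor y^{-a}\rfloor$ vertices has a transitive set larger than $y^{-7}$. Let $b=a|K|+3a$. By Lemma \ref{sample}, an $a$-sample contains $K$ with probability at least $9/10$. So a random map $V(K)\to U$ is an embedding with probability at least $\frac9{10}y^{a|K|}\ge y^b$. Now average over its restriction to $K-v$.
\end{proof}

\begin{definition}
A \emph{$(y,D)$-frame} for $(K,v)$ in a tournament $T$ consists of a $(y,D)$-rich set $U$ and a random copy of $K$ in $T-U$, with the following properties. Here $w$ is the vertex of the copy that plays $v$, and $R$ is the rest of the copy.
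\begin{itemize}
\setlength\itemsep{0em}
\item[(F1)] $U\to R$ in every outcome.
\item[(F2)] $\Pr(w\to u)\le y^{1/2}$ for every $u\in U$.
\item[(F3)] $\Pr(w\text{ has an outneighbour in }A)\ge y^{1/4}$ for every $A\subseteq U$ with $|A|\ge y^D|U|$.
\end{itemize}
\end{definition}

We find frames by iterative sparsification, a method introduced in \cite{NSS4}. The choice of the sets $W_j$ below adapts the leaf argument of that paper; see also \cite{Ngu}.

\begin{lemma}\label{frame}
Suppose that $H$ does not satisfy EHC, that $K$ does, and that $v\in V(K)$. For all $D\ge1$ and $y_0>0$, some $H$-free tournament contains a $(y,D)$-frame for $(K,v)$ with $0<y\le y_0$.
\end{lemma}

\begin{proof}
Take $b$ from Lemma \ref{extend}, and decrease $y_0$ so that it is small in terms of $K$. Take $\delta$ from Lemma \ref{rodl} for $H$ and $y_0$. Choose $E\ge D+b+2$ with $y_0^E\le\delta$, and then a sufficiently small $\epsilon<1/(40E)$. Let $T$ be a smallest $H$-free tournament with $\tr(T)<|T|^\epsilon$, and put $n=|T|$. Since $\tr(T)\ge2$ we have $n>2^{1/\epsilon}$, so $n$ is large in terms of $E$ and $y_0$.

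Call $y$ \emph{attained} if $T$ has a $y$-sparse set of size at least $y^En$. The first term of the sequence $y_0,y_0^2,y_0^4,\dots$ is attained. Some term $y'$ lies between $n^{-1/(2E)}$ and $n^{-1/(4E)}$, and it is not attained. Indeed, a $y'$-sparse set $F$ with $|F|\ge n^{1/2}$ would give
\[
\tr(T)\ge \frac{|F|}{y'|F|+1}\ge \tfrac12 n^{1/(4E)}>n^\epsilon .
\]
So there is an attained $y\le y_0$ such that $y^2$ is not attained. Fix a $y$-sparse set $F$ of size $N\ge y^En$, with an ordering that witnesses this. Then $F$ is $(y,E)$-rich. Put $k=\lfloor y^{-1/10}\rfloor$ and split $F$ into consecutive intervals $I_1,\dots,I_k$, each of size at least $N/(2k)$.

For $i=k,k-1,\dots,1$ we choose in $I_i$ a copy $R_i$ of $K-v$ and a set $W_i$ of at least $y^{b+1}N$ vertices completing it, so that
\begin{equation}\label{clean}
u\to R_j,\ \text{ and $u$ has at most $y^{1/2}|W_j|$ inneighbours in $W_j$,}
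\end{equation}
whenever $u\in W_i$ and $j>i$. This is possible for the following reason. For each $j>i$, sparseness shows that at most $(|K|y+y^{1/2})N$ vertices $u\in I_i$ violate \eqref{clean}. After these are deleted for all $j>i$, at least $N/(4k)\ge yN$ vertices of $I_i$ remain. They form a $(y,b)$-rich set, to which we apply Lemma \ref{extend}.

Next take a longest sequence $A_1,\dots,A_{i-1}$, possibly empty, such that for each $h<i$:
\begin{itemize}
\setlength\itemsep{0em}
\item $A_h\subseteq W_h$, $|A_h|\ge y^EN$, and $A_g\to A_h$ for all $g<h$;
\item for every $j>h$, at most $|W_j|/(2k)$ vertices of $W_j$ have an outneighbour in $A_h$.
\end{itemize}
If this sequence had $k$ terms, the minimality of $T$ would give $\tr(T)\ge k(y^{2E}n)^\epsilon>n^\epsilon$. So $i\le k$. Let $U$ be the set of vertices of $W_i$ with no outneighbour in $A_1\cup\dots\cup A_{i-1}$. Then $|U|\ge|W_i|/2\ge y^{b+2}N$, so $U$ is $(y,D)$-rich. Also $i<k$, as otherwise we could append $U$ to the sequence.

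Choose $j\in\{i+1,\dots,k\}$ uniformly, then $w\in W_j$ uniformly, and put $R=R_j$. Properties (F1) and (F2) follow from \eqref{clean}. A set $A\subseteq U$ with $|A|\ge y^D|U|\ge y^EN$ cannot be appended to the sequence. So for some $j>i$, more than $|W_j|/(2k)$ vertices of $W_j$ have an outneighbour in $A$. The probability in (F3) is therefore at least $1/(2k^2)\ge y^{1/4}$.
\end{proof}

For $Z\subseteq U$, the \emph{classes over $Z$} are the parts into which $U$ is divided by traces on $Z$. We call $U$ \emph{$(a,c)$-tame} if, for an $a$-sample $z_1,\dots,z_m$, the class of $z_m$ over $\{z_1,\dots,z_{m-1}\}$ has at least $y^c|U|$ vertices with probability at least $1/2$. If $U$ is not $(a,c)$-tame, then by averaging there is $Z\subseteq U$ with $|Z|<\lfloor y^{-a}\rfloor$ such that
\begin{equation}\label{wild}
\text{the classes over $Z$ of size less than $y^c|U|$ cover more than half of $U$.}
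\end{equation}
In the tame case we use a version of the argument of \cite{NSS6} about a vertex that splits many blocks.

\begin{lemma}\label{tame}
Let $J$ satisfy EHC and let $S\subseteq V(J)$. There is $a\ge1$ such that the following holds for all $c\ge1$, all $D\ge3a+c$ and small $y$. If $U$ is $(a,c)$-tame in a $(y,D)$-frame, then for some outcome $w$ there is an injection $\phi:V(J)\to U$ such that
\begin{itemize}
\setlength\itemsep{0em}
\item $\phi$ preserves every arc of $J$ with at most one end in $S$;
\item $w\to\phi(u)$ if and only if $u\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $a$ so that, for small $y$ and $m=\lfloor y^{-a}\rfloor$, every $J$-free tournament with at least $ym$ vertices has a transitive set larger than $y^{-7}$. Take an $a$-sample $Z=(z_1,\dots,z_m)$. Call $i$ \emph{good} if the class of $z_i$ over the other terms has at least $y^c|U|$ vertices. The expected number of good indices is at least $m/2$, so with probability at least $1/3$ there are at least $m/4$ of them. Fix a sample for which this and the conclusion of Lemma \ref{sample} both hold.

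For good $i$, let $A_i$ be that class with the vertices of $Z$ removed. Since $m<y^{D-a}|U|$, we have $|A_i|\ge y^D|U|$. If $A_i$ meets $A_j$, then $\{z_i,z_j\}$ is homogeneous in $Z$. For a given $i$, this happens for at most one outneighbour $z_j$ of $z_i$, since two such vertices would be outneighbours of each other. The same is true of inneighbours. So we can keep at least $m/12$ good indices whose sets $A_i$ are disjoint.

For each kept $i$, (F2) and (F3) show that with probability at least $y^{1/4}-y^{1/2}\ge12y$ we have $z_i\to w$ and $w\to z_i'$ for some $z_i'\in A_i$. Fix an outcome in which this holds for at least $ym$ indices. The corresponding vertices $z_i$ contain a copy of $J$. In this copy, replace $z_i$ by $z_i'$ whenever $z_i$ plays a vertex of $S$. As $z_i'$ and $z_i$ are joined in the same way to every $z_j$ with $j\ne i$, this gives $\phi$.
\end{proof}

\section{Gluing at a Vertex}

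\subsection{Definitions and tools}

Let $Q$ and $K$ be tournaments with exactly one common vertex $v$. Their \emph{gluing} $Q*_vK$ is obtained from their union by adding all arcs from $Q-v$ to $K-v$.

\begin{theorem}\label{glue}
Let $K$ satisfy EHC. Then $Q*_vK$ satisfies EHC in each of the following cases.
\begin{itemize}
\setlength\itemsep{0em}
\item[\rm(a)] $Q-v$ satisfies EHC, and $v$ has at most one outneighbour in $Q$.
\item[\rm(b)] The outneighbours of $v$ in $Q$ form a transitive set, and so do its inneighbours in $Q$.
\end{itemize}
\end{theorem}

When $K$ is a single vertex, (a) is the addition of a vertex of outdegree at most one, and in (b) the tournament $Q-v$ is an arbitrary two-colourable tournament. The content of the theorem is that $K$ may be any tournament satisfying EHC. For (b) we need a standard consequence of shattering.

\begin{lemma}\label{shatter}
Let a tournament be partitioned into transitive sets $X$ and $Y$. There is $k\ge1$ such that, whenever a set $P$ shatters a $k$-element set $Y^*$ disjoint from $P$, there is a copy of this tournament with $X$ in $P$ and $Y$ in $Y^*$.
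\end{lemma}

\begin{proof}
Let $h=|X|$. For large $k$, Lemma \ref{ramsey} gives disjoint subsets of $Y^*$ consisting of a set $Y_0$ of size $h$ and a copy $Y_f$ of $Y$ for each injection $f:X\to[2^h]$. Choose $p_1,\dots,p_{2^h}\in P$ with distinct traces on $Y_0$ so that, for all $f$ and $x$, the vertex $p_{f(x)}$ is joined to $Y_f$ as $x$ is joined to $Y$. By Lemma \ref{ramsey}, the map $x\mapsto p_{f(x)}$ embeds $X$ for some $f$. Its image and $Y_f$ form the required copy.
\end{proof}

\subsection{An overview of the proof}

By (F1), it suffices to extend some outcome $w$ of a frame to a copy of $Q$, using vertices of $U$. In (a) we need an outneighbour of $w$ in a single large set, and (F3) supplies one. In (b) we need outneighbours in several sets at once, and (F3) alone does not prevent these events from being disjoint. If $U$ is tame, Lemma \ref{tame} overcomes this. If not, there are so many large classes that those containing an outneighbour of $w$ still shatter a large set. An entropy estimate lets us take this set among the inneighbours of $w$.

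\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Suppose that $H=Q*_vK$ does not satisfy EHC. In each case we specify $D$ and use Lemma \ref{frame} to obtain a $(y,D)$-frame for $(K,v)$, with $y$ small, in an $H$-free tournament. We then find a copy of $Q$ in $U\cup\{w\}$ in which $w$ plays $v$. Together with $R$ this is a copy of $H$, a contradiction.

\medskip
(a) By Theorem \ref{subst} we may assume that $v$ has an outneighbour $u$ in $Q$. Let $D$ be the constant of Lemma \ref{extend} for the tournament $Q-v$ and the vertex $u$. Then $U$ contains a copy $R'$ of $Q-v-u$ that is completed by every vertex of some set $A\subseteq U$ with $|A|\ge y^D|U|$. With probability at least $y^{1/4}-|Q|y^{1/2}>0$, the vertex $w$ has an outneighbour in $A$ and none in $R'$. This gives the copy of $Q$.

\medskip
(b) Let $X$ and $Y$ be the sets of outneighbours and inneighbours of $v$ in $Q$, and take $k$ from Lemma \ref{shatter}. It is enough to find an outcome in which the outneighbours of $w$ in $U$ shatter a set of $k$ inneighbours of $w$ in $U$.

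Let $J$ consist of a transitive $k$-set and a disjoint transitive set $S$ that shatters it. By Theorem \ref{twocol}, $J$ satisfies EHC. Take $a$ from Lemma \ref{tame}, and put
\[
c=a(k+3),\qquad D=3a+2c,\qquad m=\lfloor y^{-a}\rfloor,\qquad \tau=y^c .
\]
If $U$ is $(a,c)$-tame, Lemma \ref{tame} gives the outcome we want. So let $Z=\{z_1,z_2,\dots\}$ satisfy \eqref{wild}.

The classes over the initial segments $\{z_1,\dots,z_j\}$, for $0\le j\le|Z|$, form a tree with root $U$ in which each node has at most two children. Call a node \emph{large} if it has at least $\tau|U|$ vertices. There are at most $m/\tau$ large nodes, and by \eqref{wild} their non-large children cover more than half of $U$. Those children with fewer than $\tau^2|U|/(8m)$ vertices cover at most $|U|/4$ vertices. Hence, for some $j$, the classes over $\{z_1,\dots,z_j\}$ whose size lies in $[\tau^2|U|/(8m),\tau|U|)$ cover at least $|U|/(4m)$ vertices. Let $\mathcal A$ be the family of these classes. Each has at least $y^D|U|$ vertices, and
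\[
\tfrac14y^{-a(k+2)}\le\frac1{4m\tau}\le|\mathcal A|\le y^{-D}.
\]

Choose $A\in\mathcal A$ uniformly and independently of $w$, and encode its trace by $\xi\in\{0,1\}^j$. Let $Y_w=\{z_i:i\le j,\ z_i\to w\}$, and let $M$ be the number of members of $\mathcal A$ with the same trace on $Y_w$ as $A$. Write $\Ent$ for Shannon entropy in bits. For fixed $w$, the chain rule gives, as in the proof of Shearer's inequality,
\[
\Pr(M\ge2)\le\mathbb E\log_2M=\Ent\bigl(\xi\mid(\xi_i)_{z_i\in Y_w}\bigr)\le\sum_{i\le j:\ w\to z_i}\Ent(\xi_i\mid\xi_1,\dots,\xi_{i-1}).
\]
Averaging over $w$ and using (F2), we get $\Pr(M\ge2)\le y^{1/2}\log_2|\mathcal A|\le y^{1/4}/2$. So by (F3), with probability at least $y^{1/4}/2$ we have $M=1$ and $A$ contains an outneighbour of $w$. Thus, for some outcome, the outneighbours of $w$ in $U$ have at least $y^{1/4}|\mathcal A|/2>m^k$ different traces on $Y_w$. By Lemma \ref{sauer} they shatter $k$ vertices of $Y_w$, as required.
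\end{proof}

Part (a) can be restated as follows.

\begin{corollary}
Suppose that $V(H)$ is partitioned into sets $V_1,V_2$ that satisfy EHC, and that at most one arc goes from $V_2$ to $V_1$. Then $H$ satisfies EHC. In particular, a minimal counterexample to Conjecture \ref{conj} remains strongly connected after the deletion of any arc.
\end{corollary}

\section{Seven-Vertex Tournaments}

All six-vertex tournaments but one were settled in \cite{BCC6}, and the last one by Theorem \ref{twocol}. Zayat and Ghazal \cite{ZG7} treated several tournaments on seven vertices. After Theorems \ref{subst} and \ref{twocol}, three seven-vertex tournaments remain, and we settle two of them.

\subsection{Definitions}

The \emph{Paley tournament} $P_7$ has vertex set $\mathbb Z_7$, with $i\to j$ when $j-i\in\{1,2,4\}$.

\begin{theorem}\label{seven}
Every tournament with at most seven vertices that is not isomorphic to $P_7$ satisfies EHC.
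\end{theorem}

For $j\in\{0,2,3\}$, define $L_j$ as follows. Take cyclic triangles $a_1\to a_2\to a_3\to a_1$ and $b_1\to b_2\to b_3\to b_1$, and a vertex $v$ with $\{b_1,b_2,b_3\}\to v\to\{a_1,a_2,a_3\}$. Let $b_i\to a_i$ for $i\le j$, and direct every other arc between the triangles from the first to the second.

\begin{theorem}[Neumann-Lara \cite{NL}; see also \cite{BBKP}]\label{list}
The only tournaments with at most seven vertices that are not two-colourable are $L_0$, $L_2$, $L_3$ and $P_7$.
\end{theorem}

The tournament $L_0$ arises by substituting cyclic triangles for two vertices of a cyclic triangle. The other three are prime and have all in- and outdegrees at least two, so by \eqref{known} they lie outside $\mathcal K$.

Each of $L_2$ and $L_3$ splits into a transitive set, in the order $(r,p_1,p_2,p_3)$, and a cyclic triangle $q\to q'\to q''\to q$. The table gives these splittings and the traces of the triangle's vertices on the transitive set.
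\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
 & (r,p_1,p_2,p_3) & (q,q',q'') & \text{trace of $q$ and of $q'$} & \text{trace of $q''$}\\ \hline
L_2 & (a_2,a_3,b_3,b_1) & (a_1,b_2,v) & \{r,p_2\} & \{r,p_1\}\\
L_3 & (a_1,b_2,a_2,b_3) & (a_3,b_1,v) & \{r,p_1\} & \{r,p_2\}
\end{array}
\end{equation}

\begin{definition}
Let $P$ and $Z$ be disjoint sets of vertices. A \emph{$k$-cube} consists of distinct $z_1,\dots,z_k\in Z$ and vertices $u_\sigma\in P$, for $\sigma\in\{0,1\}^k$, such that $u_\sigma\to z_i$ exactly when $\sigma_i=1$. For $I\subseteq[k]$, let $P(\sigma,I)$ be the set of vertices of $P$ with the same trace as $u_\sigma$ on $\{z_i:i\in I\}$. The cube is \emph{connected in $P$} if $u_\sigma$ and $u_{\sigma'}$ lie in the same strong component of $P(\sigma,I)$ whenever $I$ is an interval, possibly empty, on which $\sigma$ and $\sigma'$ agree.
\end{definition}

\subsection{An overview of the proof}

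Let $H$ be $L_2$ or $L_3$. Every two-colourable tournament is $H$-free, so $H$-free tournaments have unbounded VC-dimension and the regularity lemma used in \cite{NSS6} does not apply. We show that they obey a weaker form of Lemma \ref{sauer}: a set $P$ of vertices with distinct traces on $Z$ has size polynomial in $|Z|$ and $\tr(P)$. The reason is that no subset of $P$ has more than $\tr(P)$ strong components. This lets us build a connected cube by the pigeonhole principle, and a connected $24$-cube forces a copy of $H$. Since samples from a rich set have only small transitive sets, the bound makes our frame tame. Lemma \ref{tame} then produces $H$.

\subsection{Proof of Theorem \ref{seven}}

\begin{lemma}\label{cube}
For every $k\ge0$ there is $d_k\ge1$ with the following property. Let $m\ge2$ and $t\ge1$, and let $P,Z$ be disjoint sets in a tournament with $|Z|\le m$ and $\tr(P)\le t$. If the vertices of $P$ have distinct traces on $Z$ and $|P|\ge(mt)^{d_k}$, then there is a $k$-cube connected in $P$.
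\end{lemma}

\begin{proof}
Put $d_0=1$ and $d_k=d_{k-1}+4^k+3$. The case $k=0$ is trivial, so let $k\ge1$ and $N=(mt)^{d_{k-1}}\ge2$.

Order $Z$, and partition $P$ by traces on each initial segment. The parts form a tree with root $P$ in which each node has at most two children. Call a node \emph{heavy} if it has at least $N$ vertices. The root is heavy, and the nodes at depth $|Z|$ are singletons and so are not. Let $\mathcal L$ be the set of heavy nodes with no heavy child. There are at most $m|\mathcal L|$ heavy nodes, and each vertex of $P$ lies in a non-heavy child of one of them. Hence $|P|\le2Nm|\mathcal L|$, which gives $|\mathcal L|>(mt)^{4^k}$.

By induction, each $A\in\mathcal L$ has a $(k-1)$-cube connected in $A$. Label $A$ with the sequence $(z_1,\dots,z_{k-1})$ of this cube and, for every $\rho\in\{0,1\}^{k-1}$ and every interval $I\subseteq[k-1]$, with the strong component of $P(\rho,I)$ that contains $u_\rho$. A subset of $P$ has at most $t$ strong components, because one vertex from each forms a transitive set. So there are at most $(mt)^{4^k}$ labels, and two members $A_0,A_1$ of $\mathcal L$ have the same label.

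These two nodes are incomparable in the tree. After exchanging them if necessary, there is therefore $z_k\in Z$ with $A_1\to z_k\to A_0$. This vertex differs from $z_1,\dots,z_{k-1}$, each of which has an inneighbour in $A_0$. Let $u_{(\rho,i)}$ be the vertex indexed by $\rho$ in the cube of $A_i$. This defines a $k$-cube.

To see that it is connected, let $\sigma=(\rho,i)$ and $\sigma'=(\rho',i')$ agree on an interval $I$. The vertices $u_{(\rho,i)}$ and $u_{(\rho',i)}$ lie in one strong component of $A_i(\rho,I\setminus\{k\})$, and this set is contained in $P(\sigma,I)$. If $k\in I$, then $i=i'$ and we are done. If $k\notin I$, equality of the labels puts $u_{(\rho',i)}$ and $u_{(\rho',i')}$ in one strong component of $P(\sigma,I)$.
\end{proof}

Strong components play a role in the next proof similar to that of anticonnected blocks in \cite{NSS7}.

\begin{lemma}\label{force}
A tournament that has a $24$-cube connected in some set $P$ contains both $L_2$ and $L_3$.
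\end{lemma}

\begin{proof}
Let $H\in\{L_2,L_3\}$, split as in \eqref{table}. Divide $[24]$ into intervals $I_1,I_2,I_3$ of length eight. By Lemma \ref{ramsey}, each set $\{z_i:i\in I_j\}$ contains a copy $X_j$ of the transitive set $\{r,p_1,p_2,p_3\}$. Choose $\sigma$ so that $u_\sigma$ has the trace of $q$ on each $X_j$. For $j\in[3]$, change $\sigma$ only inside $I_j$ to obtain a vertex $x_j$ of the cube that has the trace of $q''$ on $X_j$. The vertices $x_1,x_2,x_3$ are distinct.

In a three-vertex tournament some vertex has both an inneighbour and an outneighbour. Let $x_j$ be such a vertex of $\{x_1,x_2,x_3\}$. The indices of the other two agree with $\sigma$ on $I_j$, so these two vertices lie in one strong component $C$ of $P(\sigma,I_j)$, while $x_j\notin C$. As $C$ is strongly connected, it has an arc $x\to x'$ from an outneighbour of $x_j$ to an inneighbour of $x_j$. Then $x\to x'\to x_j\to x$, and $X_j\cup\{x,x',x_j\}$ is a copy of $H$.
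\end{proof}

Lemma \ref{tame} gives no control over the arcs inside $S$. The following tournament provides for every possibility.

\begin{lemma}\label{gadget}
There is a two-colourable tournament $J$ with a four-element set $S$ such that the following holds. For all distinct $s,s'\in S$, there is a cyclic triangle in $J-S$ in which two vertices have trace $\{s\}$ on $S$ and the third has trace $\{s'\}$.
\end{lemma}

\begin{proof}
Let $S$ consist of red vertices $s_1\to s_2$ and blue vertices $s_3\to s_4$. For each ordered pair $(s,s')$, add a new cyclic triangle with the required traces. If $s$ and $s'$ have different colours, give each vertex of the triangle the colour opposite to that of its outneighbour in $S$. If $\{s,s'\}=\{s_1,s_2\}$, colour red one vertex with trace $\{s_2\}$, and colour the other two blue. Treat $\{s_3,s_4\}$ symmetrically.

No added triangle is monochromatic. List the red vertices as follows: first $s_1$, then those outside $S$ with trace $\{s_2\}$, then $s_2$, and then the rest, triangle by triangle, respecting the arcs. Every arc defined so far between red vertices goes forward in this list. Direct all missing arcs between red vertices forward too. Do the same for blue, and direct the remaining arcs arbitrarily.
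\end{proof}

\begin{proof}[Proof of Theorem \ref{seven}]
By Theorems \ref{subst}, \ref{twocol} and \ref{list}, we need only consider $H\in\{L_2,L_3\}$. Suppose that $H$ does not satisfy EHC. The tournament $J$ of Lemma \ref{gadget} satisfies EHC by Theorem \ref{twocol}, so we may take $a$ from Lemma \ref{tame} for $J$ and $S$. Put
\[
a'=d_{24}(a+7)+1,\qquad c=3a',\qquad D=3a+c .
\]
Lemma \ref{frame}, with $K$ a single vertex, gives a $(y,D)$-frame with $y$ small in an $H$-free tournament.

Suppose first that $U$ is not $(a,c)$-tame. Let $Z$ satisfy \eqref{wild}, and call the classes mentioned there \emph{small}. Take an $a'$-sample of $U$. With probability at least $1/3$, at least a quarter of its terms lie in small classes. The probability that two terms lie in the same small class is at most $y^{-2a'}y^c=y^{a'}$. Together with Lemma \ref{sample}, this gives a set $P\subseteq U\setminus Z$ whose vertices have distinct traces on $Z$, such that $\tr(P)\le y^{-7}$ and
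\[
|P|\ge\tfrac14\lfloor y^{-a'}\rfloor-y^{-a}\ge\bigl(y^{-a}y^{-7}\bigr)^{d_{24}} .
\]
Lemmas \ref{cube} and \ref{force} now give a copy of $H$, a contradiction.

So $U$ is $(a,c)$-tame. Take $w$ and $\phi$ from Lemma \ref{tame}. The four vertices of $\phi(S)$ include a transitive triple, say $\phi(s),\phi(s'),\phi(s'')$ in this order. Let $w$ and this triple play $r,p_1,p_2,p_3$. By \eqref{table}, adding the image of the triangle for $(s,s')$ gives $L_3$, and adding the image of the triangle for $(s',s)$ gives $L_2$. This is again a contradiction.
\end{proof}

\begin{remark}
The proof does not reach $P_7$. That tournament has no transitive set of size four, which Lemma \ref{force} uses. Moreover, all of its in- and outneighbourhoods are cyclic triangles, whereas the set $\phi(S)$ in Lemma \ref{tame} may be transitive.
\end{remark}

\section{Repeated Gluing}

Repeated use of Theorem \ref{glue}(b) destroys homogeneous sets and removes vertices of small degree at the same time.

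\begin{theorem}\label{prime}
Let $G$ satisfy EHC and let $k\ge2$. Then $G$ is a subtournament of a prime tournament that satisfies EHC and has all in- and outdegrees at least $k$.
\end{theorem}

\begin{proof}
After substituting $G$ for a vertex of a cyclic triangle, we may assume that $G$ is strongly connected. Let its vertices be $v_1,\dots,v_g$.

Let $Q$ be the tournament on $\mathbb Z_{2k+1}$ with $x\to x+1,\dots,x+k$. All its in- and outneighbourhoods are transitive sets of size $k$. It is also prime. Indeed, a homogeneous set containing an arc with tail $x$ must contain $x+k+1$, which is the tail of an arc to $x$, and $k+1$ generates $\mathbb Z_{2k+1}$.

Put $H_0=G$ and $H_i=Q_i*_{v_i}H_{i-1}$, where $Q_i$ is a copy of $Q$ consisting of $v_i$ and a set $S_i$ of new vertices. By Theorem \ref{glue}(b), $H_g$ satisfies EHC. The sets $Q_i$ partition $H_g$, so all in- and outdegrees of $H_g$ are at least $k$.

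Let $M$ be a homogeneous set of $H_g$ with $|M|\ge2$. Suppose that $M$ contains $x\in Q_i$ and $x'\notin Q_i$. Then $x'\to S_i$ or $S_i\to x'$, while $x$ has both an inneighbour and an outneighbour in $S_i$. So some vertex of $S_i\setminus\{x\}$ distinguishes $x$ from $x'$, and therefore lies in $M$. Thus every $Q_i$ that meets $M$ does so in at least two vertices and, being prime, is contained in $M$.

Finally, if $Q_i\subseteq M$ and $v_j\to v_i$, then $v_j\in M$, because $S_i\to v_j$. Since $G$ is strongly connected, $M=V(H_g)$.
\end{proof}

There are tournaments $G$ of arbitrarily large chromatic number that satisfy EHC: substituting copies of $G$ for two vertices of a cyclic triangle preserves EHC and raises the chromatic number. Applying Theorem \ref{prime} to these, and comparing with \eqref{known}, we obtain the following.

\begin{corollary}
For every $k\ge3$ there is a prime tournament satisfying EHC whose chromatic number, minimum indegree and minimum outdegree are all at least $k$. None of these tournaments belongs to $\mathcal K$.
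\end{corollary}

\end{document}
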